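\documentclass[12pt,tbtags,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bd}{\mathbb{B}_d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Column-row and Pick properties of Besov spaces]
{The column-row and Pick properties of radially weighted Besov spaces}
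\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B^s_\om$ be the Besov space of order $s\in\R$ associated with a
radial weight $\om$ on the unit ball of $\C^d$. Aleman, Hartz,
M\textsuperscript{c}Carthy and Richter proved that bounded column
multipliers between two such spaces are bounded as rows, and that
$B^s_\om$ is a complete Pick space if $\om$ is weakly normal of order
$\alpha$ and $s\ge(\alpha+d)/2$.

We give short elementary proofs of both theorems. The first follows
from the fact that the $N$-th derivative of a column times a row has
rank at most $N+1$. This argument gives an explicit constant and, for
integer orders, also applies to weights that are not radial. For the
second we write down the coefficients of a complete Pick kernel as a
supremum of log-convex sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bd$ be the open unit ball of $\C^d$, $d\in\N$, and let $V$ be
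normalized volume measure on $\Bd$. By a radial weight we mean an
integrable function $\om\ge0$ on $\Bd$ that depends only on $|z|$ and
satisfies $\int_{|z|>r}\om\,dV>0$ for every $r<1$. We write
$f=\sum_{n\ge0}f_n$ for the homogeneous expansion of $f\in\Hol(\Bd)$.
For $s\in\R$, the weighted Besov space $B^s_\om$ is the Hilbert space
of those $f$ for which
\begin{equation}\label{eq:norm}
 \|f\|^2_{B^s_\om}=\|\om\|_{L^1(V)}|f(0)|^2
 +\sum_{n=1}^\infty n^{2s}\int_{\Bd}|f_n|^2\om\,dV
\end{equation}
is finite. Point evaluations on $B^s_\om$ are bounded. Already for
$\om=1$ this scale contains the Bergman, Hardy, Dirichlet and
Drury--Arveson spaces, up to equivalence of norms.

In this paper we give simpler proofs of the two main theorems of
Aleman, Hartz, M\textsuperscript{c}Carthy and Richter \cite{AHMR} on
these spaces.

The first theorem concerns a sequence
$\Phi=(\varphi_1,\varphi_2,\dots)$ of multipliers from one Hilbert
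function space $\HH$ into another one, $\HK$. Such a sequence defines
a column and a row,
\[
 \Phi^Ch=(\varphi_ih)_{i\ge1},\qquad
 \Phi^R(h_i)_{i\ge1}=\sum_{i\ge1}\varphi_ih_i .
\]
We write $\Phi\in M^C(\HH,\HK)$ if $\Phi^C:\HH\to\HK\otimes\ell_2$ is
bounded, and $\Phi\in M^R(\HH,\HK)$ if $\Phi^R:\HH\otimes\ell_2\to\HK$
is bounded.

\begin{theorem}\label{thm:CR}
Let $\om$ and $\nu$ be radial weights and let $s,t\in\R$. Then
\[
 M^C(B^s_\om,B^t_\nu)\subseteq M^R(B^s_\om,B^t_\nu),
\]
and $\|\Phi^R\|\le\sqrt{N+1}\,\|\Phi^C\|$ for every positive integer
$N\ge t$.
\end{theorem}

Without the explicit constant, this is Theorem 1.3 of \cite{AHMR}.
Results of this kind go back to Trent \cite{Trent}, who treated the
Dirichlet space. In \cite{WP} the inclusion was derived from the
so-called multiplier inclusion condition, which asks that column
multipliers remain bounded when the orders of the spaces are lowered.
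The proof in \cite{AHMR} verifies that condition by means of a lemma of
Kacnelson \cite{Kac} on triangular operators, shifts both orders to a
common integer, and then appeals to \cite[Theorem 4.2]{WP}. Later
Hartz \cite{Hartz} used a Schur algorithm to obtain the constant $1$
for every space with a normalized complete Pick kernel, along with a
version for spaces with a complete Pick factor. No Pick hypothesis is
available in Theorem \ref{thm:CR}.

Our proof uses none of these results. The function $\sum_i\varphi_ih_i$
is the trace of the matrix $[\varphi_ih_j]$, and the column norm
controls the Hilbert--Schmidt norm of the $N$-th derivative of this
matrix. That derivative has rank at most $N+1$, whatever the size of
the matrix, so its trace is controlled as well.

The second theorem concerns reproducing kernels. As in \cite{AHMR}, we
call $\HH$ a complete Pick space if it has an equivalent Hilbert space
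norm whose kernel is of the form $k_w(z)=1/(1-u_w(z))$, where $u$ is a
positive semidefinite kernel and $u_{z_0}=0$ for some point $z_0$. See
\cite{AM} for the connection with interpolation.

\begin{theorem}\label{thm:Pick}
Let $\alpha>-1$ and let $\om$ be a radial weight. Suppose that
$\om(z)/(1-|z|^2)^\alpha$ is a nondecreasing function of $|z|$ for
$|z|$ close to $1$ or, more generally, that $\om$ is weakly normal of
order $\alpha$ (Definition \ref{def:wn}). Then $B^s_\om$ is a complete
Pick space for every $s\ge(\alpha+d)/2$.
\end{theorem}

This combines Theorems 1.4 and 5.2 of \cite{AHMR}. The proof there,
which builds on an observation of Shimorin, constructs a measure on
$[0,1]$ whose moments are comparable to the coefficients of the kernel.
The construction passes through doubling weights, Bekoll\'e--Bonami
weights and a moment estimate of Pel\'aez and R\"atty\"a. Since moment
sequences are log-convex, Kaluza's lemma then applies. We keep this
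last step, but we do not construct a measure. If $a_k$ are the moments
of the weight and $p=2s-d+1$, then we simply use the coefficients
\[
 b_n=\sup_{k\ge1}\frac1{(n+k)^p\,a_k}.
\]
They are automatically log-convex, and a linear change of variables
shows that they have the right size. What we give up is the integral
representation of the kernel obtained in \cite{AHMR}, which is not
needed for the theorem.

For non-negative quantities, $A\lesssim B$ means that $A\le CB$ with a
constant that may depend on the weights and on the fixed parameters,
but not on the function or the integer indices involved. We write
$A\approx B$ if $A\lesssim B\lesssim A$.

The paper is arranged as follows. Section \ref{sec:basics} contains two
elementary computations with radial weights. Theorem \ref{thm:CR} is
proved in Section \ref{sec:CR} and Theorem \ref{thm:Pick} in Section
\ref{sec:Pick}; these two sections are independent of each other. In
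Section \ref{sec:further}, which is not needed for either proof, we
recover the other two theorems stated in the introduction of
\cite{AHMR}.

\section{Norms and moments for radial weights}\label{sec:basics}

\subsection{An integral formula for the norm}

The radial derivative $R=\sum_{i=1}^dz_i\,\partial/\partial z_i$ obeys
the product rule, and $Rf_n=nf_n$. Recall also that homogeneous
polynomials of different degrees are orthogonal with respect to every
radial weight. The next lemma is a form of the index shift of
\cite[Section 2]{AHMR}, where the same Gamma integral appears.

\begin{lemma}\label{lem:norm}
Let $\nu$ be a radial weight, let $t\in\R$, and let $N\ge t$ be a
positive integer. There is a positive Borel measure $\lambda$ on $\Bd$,
possibly infinite, such that for all $g\in\Hol(\Bd)$
\begin{equation}\label{eq:lambda}
 \|g\|^2_{B^t_\nu}=\|\nu\|_{L^1(V)}|g(0)|^2
 +\int_{\Bd}|R^Ng|^2\,d\lambda .
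\end{equation}
\end{lemma}

\begin{proof}
If $N=t$, take $d\lambda=\nu\,dV$. Otherwise put $x=2(N-t)>0$, and let
$\lambda$ be the image of the measure
$\Gamma(x)^{-1}u^{x-1}\,du\,\nu(z)\,dV(z)$ on $(0,\infty)\times\Bd$
under the map $(u,z)\mapsto e^{-u/2}z$. By orthogonality,
\[
 \int_{\Bd}|R^Ng|^2d\lambda=\sum_{n=1}^\infty n^{2N}
 \int_0^\infty e^{-nu}\frac{u^{x-1}}{\Gamma(x)}\,du
 \int_{\Bd}|g_n|^2\nu\,dV .
\]
The integral in $u$ equals $n^{-x}$, and $2N-x=2t$.
\end{proof}

\subsection{Moments}

Call a non-negative function $v\in L^1[0,1]$ a weight if
$\int_r^1v>0$ for all $r<1$, and denote its moments by
$a_n(v)=\int_0^1r^nv(r)\,dr$. They are positive and nonincreasing in
$n$. To a radial weight $\om$ on $\Bd$ we associate the weight
\[
 v(r)=d\,r^{d-1}\om(\sqrt r,0,\dots,0).
\]

In the Drury--Arveson space $H^2_d$ the monomials are orthogonal, with
$\|z^\gamma\|^2_{H^2_d}=\gamma!/|\gamma|!$. Polar coordinates and the
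formula for the norms of monomials on the sphere
\cite[Proposition 1.4.9]{Rudin} give
\[
 \int_{\Bd}|f_n|^2\om\,dV
 =a_n(v)\binom{n+d-1}{n}^{-1}\|f_n\|^2_{H^2_d}.
\]
Consequently,
\begin{equation}\label{eq:DA}
 \|f\|^2_{B^s_\om}\approx|f(0)|^2
 +\sum_{n=1}^\infty n^{2s-d+1}a_n(v)\,\|f_n\|^2_{H^2_d}.
\end{equation}

The definition of weak normality involves the fractional integrals of
$v$. These are $v_0=v$ and
\[
 v_x(r)=\frac1{\Gamma(x)}\int_r^1(\rho-r)^{x-1}v(\rho)\,d\rho,
 \qquad x>0 .
\]
We need only the following crude estimates; compare
\cite[Lemmas 2.1 and 2.2]{AHMR}.

\begin{lemma}\label{lem:moments}
Let $v$ be a weight, let $0\le r_0<1$, and let $x\ge0$. Then $v_x$ is a
weight, and for $n\ge1$
\[
 \textup{(a)}\quad a_n(v)\approx\int_{r_0}^1r^nv(r)\,dr,
 \qquad\qquad
 \textup{(b)}\quad a_n(v_x)\approx n^{-x}a_n(v).
\]
\end{lemma}

\begin{proof}
Part (a) holds because $\int_0^{r_0}r^nv\le r_0^n\int_0^1v$, while
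$\int_{r_0}^1r^nv\ge r_0^n\int_{r_0}^1v$ and $\int_{r_0}^1v>0$.

For the rest we may assume $x>0$. Tonelli's theorem and the Beta
integral give
\[
 a_n(v_x)=\frac{n!}{\Gamma(n+x+1)}\int_0^1\rho^{n+x}v(\rho)\,d\rho,
 \qquad n\ge0 .
\]
Thus $v_x$ is integrable, and as it is positive on $[0,1)$, it is a
weight. For $n\ge1$ the factor in front of the integral is comparable
to $n^{-x}$. The integral lies between $2^{-x}\int_{1/2}^1\rho^nv$ and
$a_n(v)$, so (b) follows from (a).
\end{proof}

\section{Column and row multipliers}\label{sec:CR}

Theorem \ref{thm:CR} is the integrated form of the following pointwise
inequality. For $N=0$ it is the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:rank}
Let $\varphi_1,\dots,\varphi_m,h_1,\dots,h_m\in\Hol(\Bd)$, and let
$N\ge0$ be an integer. Then at every point of $\Bd$
\[
 \Big|R^N\sum_{i=1}^m\varphi_ih_i\Big|^2
 \le(N+1)\sum_{i,j=1}^m\big|R^N(\varphi_ih_j)\big|^2 .
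\]
\end{lemma}

\begin{proof}
Fix $z\in\Bd$ and consider the matrix
$A=[R^N(\varphi_ih_j)(z)]_{i,j=1}^m$. By Leibniz's rule,
\[
 A=\sum_{k=0}^N\binom Nk
 \big[R^k\varphi_i(z)\,R^{N-k}h_j(z)\big]_{i,j=1}^m .
\]
Each summand is a column times a row, so $A$ has rank at most $N+1$.
Let $P$ be the orthogonal projection onto the range of $A$. The
Cauchy--Schwarz inequality for the Hilbert--Schmidt norm gives
\[
 |\tr A|^2=|\tr(PA)|^2\le\|P\|_{HS}^2\|A\|_{HS}^2
 \le(N+1)\|A\|_{HS}^2 ,
\]
and this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CR}]
Let $\Phi\in M^C(B^s_\om,B^t_\nu)$ and let $h_i\in B^s_\om$. Since
$1\in B^s_\om$, the functions $\varphi_i$ are analytic. Let $I\subseteq\N$
be finite, and apply \eqref{eq:lambda} to $g=\sum_{i\in I}\varphi_ih_i$.
We estimate the integrand by Lemma \ref{lem:rank} and $|g(0)|^2$ by the
Cauchy--Schwarz inequality. Using \eqref{eq:lambda} once more, we find
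\begin{align*}
 \Big\|\sum_{i\in I}\varphi_ih_i\Big\|^2_{B^t_\nu}
 &\le(N+1)\sum_{j\in I}\sum_{i\in I}\|\varphi_ih_j\|^2_{B^t_\nu}\\
 &\le(N+1)\|\Phi^C\|^2\sum_{j\in I}\|h_j\|^2_{B^s_\om}.
\end{align*}
If $\sum_j\|h_j\|^2_{B^s_\om}<\infty$, this shows that
$\sum_i\varphi_ih_i$ converges in $B^t_\nu$, hence also pointwise, and
that its sum obeys the stated bound.
\end{proof}

\begin{remark}
The proof works unchanged if $B^s_\om$ is replaced by any Hilbert space
of analytic functions on $\Bd$ that contains the constants. Moreover,
the radial symmetry of $\nu$ entered only through \eqref{eq:lambda}.
For the Besov spaces of integer order $N\ge1$ with non-radial weights
studied in \cite{WP}, formula \eqref{eq:lambda} with $d\lambda=\nu\,dV$
is the definition of the norm. Hence the multiplier inclusion condition
can be omitted from the hypotheses of \cite[Theorem 1.5]{WP}.
\end{remark}

\section{Weakly normal weights and Pick kernels}\label{sec:Pick}

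\subsection{Moments of weakly normal weights}

We restate Definition 4.6 of \cite{AHMR}.

\begin{definition}\label{def:wn}
Let $\alpha>-1$. A weight $v$ is \emph{weakly normal of order $\alpha$}
if there are $x\ge0$, $r_0\in[0,1)$ and $c>0$ such that
\begin{equation}\label{eq:wn}
 \frac{v_x(r)}{(1-r)^{\alpha+x}}\ge
 c\,\frac{v_x(\rho)}{(1-\rho)^{\alpha+x}}
 \qquad\text{for }r_0\le\rho\le r<1 .
\end{equation}
The same term is used for a radial weight $\om$ whose associated weight
$v$ has this property.
\end{definition}

If $\om(z)/(1-|z|^2)^\alpha$ is nondecreasing in $|z|$ near $1$, then
$v(r)/(1-r)^\alpha$ is nondecreasing near $1$, so \eqref{eq:wn} holds
with $x=0$ and $c=1$. Thus the first hypothesis in Theorem
\ref{thm:Pick} is indeed a special case of the second.

\begin{lemma}\label{lem:increasing}
If $v$ is weakly normal of order $\alpha$, then
\[
 k^{\alpha+1}a_k(v)\gtrsim n^{\alpha+1}a_n(v)
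 \qquad\text{for }k\ge n\ge1 .
\]
\end{lemma}

\begin{proof}
Put $\theta=n/k$ and substitute $r=1-\theta(1-\rho)$, where
$r_0\le\rho<1$. Then $\rho\le r<1$, so \eqref{eq:wn} gives
$v_x(r)\ge c\,\theta^{\alpha+x}v_x(\rho)$. Also
$r=\theta\rho+(1-\theta)\ge\rho^\theta$, that is, $r^k\ge\rho^n$. Hence
\[
 \int_0^1r^kv_x(r)\,dr\ge
 c\,\theta^{\alpha+x+1}\int_{r_0}^1\rho^nv_x(\rho)\,d\rho .
\]
Applying Lemma \ref{lem:moments}(a) to $v_x$ and then Lemma
\ref{lem:moments}(b), we obtain
$k^{-x}a_k(v)\gtrsim(n/k)^{\alpha+x+1}n^{-x}a_n(v)$, as claimed.
\end{proof}

\subsection{Construction of the kernel}

The following lemma is due to Kaluza \cite{Kaluza}; see also
\cite[Lemma 7.38]{AM}. We recall the standard proof.

\begin{lemma}[Kaluza]\label{lem:Kaluza}
Let $(b_n)_{n\ge0}$ be a bounded sequence of positive numbers with
$b_0=1$ and $b_n^2\le b_{n-1}b_{n+1}$ for $n\ge1$. Then there are
$c_n\ge0$ such that
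\[
 \sum_{n=0}^\infty b_n\zeta^n
 =\frac1{1-\sum_{n=1}^\infty c_n\zeta^n},\qquad|\zeta|<1 .
\]
\end{lemma}

\begin{proof}
Define $c_n$ recursively by $b_n=\sum_{j=1}^nc_jb_{n-j}$, $n\ge1$. Then
$c_1=b_1>0$, and the relations for $n$ and $n+1$ combine to give
\[
 b_nc_{n+1}=\sum_{j=1}^nc_j\,(b_{n+1}b_{n-j}-b_nb_{n+1-j}).
\]
The terms in parentheses are non-negative, because $b_{n+1}/b_n$ is
nondecreasing. By induction $c_n\ge0$, and therefore $c_n\le b_n$. So
both series converge for $|\zeta|<1$, and the recursion is the desired
identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pick}]
Let $v$ be the weight associated with $\om$, and write $a_n=a_n(v)$ and
$p=2s-d+1$. Since $p\ge\alpha+1>0$, Lemma \ref{lem:increasing} implies
that
\begin{equation}\label{eq:incr}
 k^pa_k\gtrsim n^pa_n\qquad\text{for }k\ge n\ge1 .
\end{equation}
Define
\[
 b_n=\sup_{k\ge1}\frac1{(n+k)^p\,a_k},\qquad n\ge0 .
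\]
This sequence is positive and nonincreasing, and $b_0<\infty$ by
\eqref{eq:incr} with $n=1$. For $n,k\ge1$ we have
$(n+k)^2\ge(n-1+k)(n+1+k)$, so that
$((n+k)^pa_k)^{-2}\le b_{n-1}b_{n+1}$. Taking the supremum over $k$
gives $b_n^2\le b_{n-1}b_{n+1}$.

Next we claim that $1/b_n\approx n^pa_n$ for $n\ge1$. The choice $k=n$
shows that $1/b_n\le2^pn^pa_n$. Conversely, if $k\le n$, then
$a_k\ge a_n$ and hence $(n+k)^pa_k\ge n^pa_n$. If $k\ge n$, then
$(n+k)^pa_k\ge k^pa_k\gtrsim n^pa_n$ by \eqref{eq:incr}. This proves
the claim, and now \eqref{eq:DA} yields
\[
 \|f\|^2_{B^s_\om}\approx
 \sum_{n=0}^\infty\frac{b_0}{b_n}\|f_n\|^2_{H^2_d}.
\]
By the multinomial theorem and Lemma \ref{lem:Kaluza}, the reproducing
kernel for the norm on the right is
\[
 k_w(z)=\sum_{n=0}^\infty\frac{b_n}{b_0}\la z,w\ra^n
 =\frac1{1-u_w(z)},\qquad
 u_w(z)=\sum_{n=1}^\infty c_n\la z,w\ra^n ,
\]
with $c_n\ge0$. The kernel $u$ is positive semidefinite and $u_0=0$, so
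$B^s_\om$ is a complete Pick space.
\end{proof}

\section{Further results on changing the order}\label{sec:further}

Theorems 1.1 and 1.2 of \cite{AHMR} played no role above, but they can
be obtained just as quickly. Let $\om$ be a radial weight with
associated weight $v$, let $x>0$, and let $\om_x$ be the radial weight
associated with $v_{2x}$. By Lemma \ref{lem:moments}(b) and
\eqref{eq:DA}, we have $B^s_\om=B^{s+x}_{\om_x}$ with equivalent norms
for all $s\in\R$. This is the first of the two results.

For the second one, Kacnelson's lemma can be replaced by summation by
parts. The device is classical in the theory of subordination, where it
appears in the coefficient inequalities of Rogosinski and Goluzin; see
\cite[Chapter 6]{Duren}. We write $B^s_\om(\HE)=B^s_\om\otimes\HE$ for
the space of functions with values in a Hilbert space $\HE$, and
$\Mult$ for the operator-valued multipliers between two such spaces.

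\begin{theorem}[{\cite[Theorem 1.2]{AHMR}}]
Let $\om,\nu$ be radial weights, let $\HE,\HF$ be separable Hilbert
spaces, and suppose that $t\le s$ and $t'-s'\le t-s$. Then
\[
 \Mult(B^s_\om(\HE),B^{s'}_\nu(\HF))\subseteq
 \Mult(B^t_\om(\HE),B^{t'}_\nu(\HF))
\]
contractively.
\end{theorem}

\begin{proof}
Put $\delta=s-t$. The norm \eqref{eq:norm} is nondecreasing in the
order, so we may assume that $t'=s'-\delta$, and then that $\delta>0$.
Let $\gamma_0=1$ and $\gamma_n=n^{-2\delta}$ for $n\ge1$, and let $P_nF$
be the Taylor polynomial of $F$ of degree $n$. The numbers
$\gamma_n-\gamma_{n+1}$ are non-negative, and their sum over $n\ge k$
is $\gamma_k$. Hence every analytic $\HE$-valued function $F$ satisfies
\[
 \|F\|^2_{B^t_\om(\HE)}
 =\sum_{n=0}^\infty(\gamma_n-\gamma_{n+1})\|P_nF\|^2_{B^s_\om(\HE)},
\]
and the same identity relates the norms of $B^{t'}_\nu(\HF)$ and
$B^{s'}_\nu(\HF)$. Let $\Phi$ be a contractive multiplier from
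$B^s_\om(\HE)$ to $B^{s'}_\nu(\HF)$. Testing on constants shows that
$\Phi$ is analytic, so $P_n(\Phi F)=P_n(\Phi P_nF)$. As $P_n$ is an
orthogonal projection,
\[
 \|P_n(\Phi F)\|^2_{B^{s'}_\nu(\HF)}\le\|P_nF\|^2_{B^s_\om(\HE)} .
\]
Multiplying by $\gamma_n-\gamma_{n+1}$ and summing over $n$ gives
$\|\Phi F\|_{B^{t'}_\nu(\HF)}\le\|F\|_{B^t_\om(\HE)}$.
\end{proof}

\end{document}
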